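\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\RR}{\mathbb R}
\newcommand{\ol}{\overline}
\newcommand{\eps}{\epsilon}
\newcommand{\one}{\mathbf 1}

\begin{document}
\title{\bf\Large Exact tail asymptotics for a heterogeneous\\ multiserver queue with slow servers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the stationary number of customers in a $GI/G/k$ queue whose servers have different spread-out service time distributions. The logarithmic decay rate $\alpha$ of its tail is known. We give a necessary and sufficient condition for the decay to be exactly geometric. When slow servers violate this condition, we obtain exact asymptotics under regular variation. If $\alpha>0$, the geometric term gets a regularly varying factor. If $\alpha=0$, the tail is regularly varying and we identify its constants, also when some group of servers is critically loaded. For identical servers, this gives the exact tail of the waiting time for every $k$ and every stable load, integer loads included.
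\end{abstract}

\section{Introduction}

This paper is about the tail of the stationary number $L$ of customers in a first-come first-served (FCFS) queue with renewal arrivals and $k$ heterogeneous servers. Miyazawa \cite[Theorem 3.1]{Miya} proved that $x^{-1}\log\PP(L>x)\to-\alpha$ for an explicit $\alpha\ge0$. He also proved that the decay is exactly geometric if every service time has exponential moments beyond the order selected by $\alpha$. Results of this kind at arrival instants go back to Neuts and Takahashi \cite{NT}, Sadowsky and Szpankowski \cite{SS} and Sadowsky \cite{Sado}. When the moment condition fails, these papers give at most the logarithmic rate, which says little if $\alpha=0$.

Finer results are known in special cases. Boxma, Deng and Zwart \cite{BDZ} found the waiting time tail for Poisson arrivals and two servers, one exponential and one regularly varying. For identical heavy-tailed servers, Whitt \cite{Whitt00} conjectured the form of this tail. Foss and Korshunov obtained exact asymptotics for $k=2$ and non-integer load \cite{FK06}. For general $k$ and non-integer load, they obtained bounds which agree up to a constant factor \cite{FK12}. Integer load was posed as an open problem by Foss \cite{Foss}. Blanchet and Murthy \cite{BM} determined the order of the tail in that case for $k=2$, again up to a constant factor. We know of no exact asymptotics for heavy-tailed service times with $k\ge3$, or with integer load.

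We prove three theorems for arbitrary $k$. Theorem~\ref{t:geo} characterizes geometric decay. Theorems~\ref{t:mixed} and~\ref{t:heavy} replace the logarithmic limit of \cite{Miya} by an asymptotic equivalence, for $\alpha>0$ and $\alpha=0$ respectively, when the tails of the slow servers are regularly varying up to an exponential factor. Corollary~\ref{c:hom} specializes to identical servers. The cases which we do not settle are listed in Section~\ref{s:concl}.

Several ideas are taken from earlier work. The combination of a cycle formula with an exponential change of measure is that of \cite{SS,Miya}. The picture of several simultaneous long services is from \cite{Whitt00,FK12}, and the role of central limit fluctuations at integer load was discovered in \cite{BM}. Fluid queues with on-off inputs have analogues of Theorem~\ref{t:mixed} and of the non-critical case of Theorem~\ref{t:heavy}; see Borst and Zwart \cite{BZ} and Zwart, Borst and Mandjes \cite{ZBM}. In those models the inputs are independent. Here they are not, because a long service at one server changes the rate at which the others begin services. Our main tool is an exact asymptotic formula for the joint occurrence of long services, which takes this dependence into account.

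The paper has five sections. Section~\ref{s:model} describes the model and the tools. Section~\ref{s:results} states the results, Section~\ref{s:proofs} proves them, and Section~\ref{s:concl} discusses their limits. The lemmas are proved in the appendices.

\section{Heterogeneous multiserver queue}\label{s:model}

Below, $C$ and $c$ are positive constants which may change from line to line. We use Potter's bounds and Karamata's theorem \cite{BGT} without comment.

\subsection{Model description}

Let $K=\{1,\dots,k\}$ and $\ol K=\{0\}\cup K$. Inter-arrival times are distributed as $T_0$, and service times at server $i$ as $T_i$. All of them are independent. Let $F_i$ be the distribution of $T_i$, and put $\ol F_i=1-F_i$, $\widehat F_i(s)=\EE e^{sT_i}$ and $\lambda_i=1/\EE T_i$. If there are more available servers than waiting customers, the servers to be used are selected by a fixed, possibly randomized, rule. It depends only on the set of available servers and the number of waiting customers. Simultaneous events and zero service times are treated as in \cite[Section 2.1]{Miya}. As in Theorem 3.1 of that paper, we assume:
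\begin{itemize}
\item[(i)] $0<\lambda_i<\infty$ for $i\in\ol K$, $F_0(0)=0$, and $\lambda_0<\sum_{i\in K}\lambda_i$.
\item[(ii)] For each $i\in K$, $F_i$ is spread-out, that is, one of its convolution powers has an absolutely continuous component.
\end{itemize}

Let $L(t)$ be the number in system and $Q(t)=(L(t)-k)^+$. For $i\in\ol K$, let $U_i(t)$ and $R_i(t)$ be the age and the residual length of the current interval, both zero for an idle server. Together with $Q(t)$ they form a right-continuous Markov process $X(t)$. Unless an initial state is shown, we use its stationary version on $\RR$ (see Lemma~\ref{l:erg}), whose marginal law is $\pi$.

A \emph{full period} is a maximal time interval on which $L\ge k$. It begins at an arrival, with $L=k$. Let $\Pi(\Gamma)$ be the mean number of full periods per unit time which begin at a state in $\Gamma$. Under $\PP_r$, let $N_i$, $i\in\ol K$, be independent renewal counting processes with interval distributions $F_i$ and first points $r_i$. Put $H=N_0-\sum_{i\in K}N_i$ and $\sigma=\inf\{t:H(t)<0\}$. Within a full period, $L-k$ evolves as $H$ with $r$ the vector of residual times at its beginning. This gives the cycle formula
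\begin{equation}\label{cycle}
\PP(L=k+\ell)=\int\Pi(dr)\int_0^\infty\PP_r(H(t)=\ell,\ t<\sigma)\,dt,\qquad \ell\ge0 .
\end{equation}

\subsection{Decay rate and types of servers}

For $\theta\ge0$, define $\eta(\theta)$ by $e^\theta\widehat F_0(\eta(\theta))=1$, and let
\begin{gather*}
\zeta_i(\theta)=\sup\{s:\widehat F_i(s)\le e^\theta\},\qquad
\gamma(\theta)=-\eta(\theta)-\sum_{i\in K}\zeta_i(\theta),\\
\alpha=\sup\{\theta\ge0:\gamma(\theta)\le0\}.
\end{gather*}
This is the decay rate of \cite{Miya}. We always assume
\begin{itemize}
\item[(iii)] $\alpha<\infty$.
\end{itemize}
Let $\beta_i=\sup\{s:\widehat F_i(s)<\infty\}$, and let $K_0=\{i\in K:\beta_i=0\}$ be the set of heavy-tailed servers. The function $\gamma$ is finite and convex, with $\gamma(0)=0$ and $\gamma'(0+)=\lambda_0-\sum_{i\in K\setminus K_0}\lambda_i$. In view of (ii), $\alpha>0$ if and only if $\gamma'(0+)<0$.

Suppose that $\alpha>0$. Write $\eta=\eta(\alpha)$, $\zeta_i=\zeta_i(\alpha)$ and $p_i=e^{-\alpha}\widehat F_i(\zeta_i)\le1$. We call server $i$
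\begin{itemize}
\item \emph{regular} if $p_i=1$ and $\EE(T_ie^{\zeta_iT_i})<\infty$;
\item \emph{borderline} if $p_i=1$ and $\EE(T_ie^{\zeta_iT_i})=\infty$;
\item \emph{slow} if $p_i<1$, in which case $\zeta_i=\beta_i$.
\end{itemize}
All servers in $K_0$ are slow. Let $K_1$ be the set of the other slow servers, and $K_*=K\setminus(K_0\cup K_1)$. A borderline server can only exist at the exact transition $\widehat F_i(\beta_i)=e^\alpha$.

\subsection{Long services and blocked servers}

For $A\subset K$, the \emph{$A$-blocked queue} is the queue in which the servers of $A$ are occupied forever. Its state $X^A$ is $X$ without the coordinates of $A$. Put
\[
d(A)=\lambda_0-\sum_{i\in K\setminus A}\lambda_i .
\]
We call $A$ \emph{stable}, \emph{critical} or \emph{unstable} according as $d(A)<0$, $d(A)=0$ or $d(A)>0$. Thus $\alpha>0$ if and only if $K_0$ is stable.

\begin{lemma}\label{l:erg}
(a) If $A$ is stable, then $X^A$ has a unique stationary law $\pi^A$. From every initial state, $t^{-1}\int_0^t\PP(X^A(s)\in\cdot)ds\to\pi^A$ in total variation. Full periods begin at a positive rate, and $\pi^A(Q\ge n)>0$ for all $n$.

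(b) Let $A$ be stable or critical, and $j\in K\setminus A$. From every initial state, the mean number of services begun by $j$ in $[0,t]$ in the $A$-blocked queue is asymptotic to $\lambda_j^At$. Here $\lambda_j^A=\lambda_j\pi^A(R_j>0)>0$ if $A$ is stable, and $\lambda_j^A=\lambda_j$ if $A$ is critical.
\end{lemma}

The next lemma bounds the dependence between servers. It also holds for stationary blocked queues.

\begin{lemma}\label{l:pile}
The queue can be constructed together with finite random multisets $\mathcal T_{i,n}$, $i\in K$, $n\in\mathbb Z$, called piles, with the following properties.

(a) $\mathcal T_{i,n}$ contains the lengths of all services which server $i$ begins in $[n,n+1)$. It has at most one point larger than $1$, and its mean measure is a finite multiple of $F_i$, not depending on $n$.

(b) The piles and the arrival process are mutually independent. This remains true if, for some servers, the piles after a fixed time are replaced by the i.i.d.\ sequence of the service times begun after that time.
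\end{lemma}

We use this lemma in two ways. First, at most one full period begins at each arrival, so that, for functions $\phi_i\ge0$,
\begin{equation}\label{prod}
\int\prod_{i\in K}\phi_i(U_i,R_i)\,d\Pi\le C\prod_{i\in K}\sum_{n\ge0}\EE\sup_{|u-n|\le1,\ 0\le u<T_i}\phi_i(u,T_i-u),
\end{equation}
where $\sup\emptyset=0$. The same bound holds at the ends of full periods, with the products taken over the servers which remain busy.

Second, let $y,w\ge1$. The mean number of services at $i$ which are longer than $w$ and begin, or end, in a given interval of length $y$ is at most $Cy\ol F_i(w)$. For such a service in progress at a given time, the bound is $Cw\ol F_i(w)$ if $\ol F_i$ is regularly varying with index less than $-1$, and $Ce^{-cw}$ if $i\notin K_0$. These bounds multiply for distinct services, and they multiply with the probability of any event of the arrival process. We refer to this as the \emph{product bound}.

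For the rest of this subsection, assume
\begin{itemize}
\item[(iv)] For $i\in K_0$, $\ol F_i$ is regularly varying with index $-\nu_i<-1$.
\end{itemize}
For $A\subset K_0$, put
\[
\psi_A(x)=\prod_{i\in A}x\ol F_i(x),\qquad \kappa_A=\sum_{i\in A}(\nu_i-1).
\]
We write $A\setminus j$ and $A\cup j$ without braces, and $\one$ for a vector of ones. If no proper subset of $A$ is unstable, define measures on $(0,\infty)^A$ recursively by $m_\emptyset=1$ and
\begin{equation}\label{rec}
\begin{split}
n_A(dr)&=\sum_{j\in A}\lambda_j^{A\setminus j}\,\nu_jr_j^{-\nu_j-1}dr_j\;m_{A\setminus j}(dr_{A\setminus j}),\\
m_A(\Gamma)&=\int_0^\infty n_A(\Gamma+s\one)\,ds .
\end{split}
\end{equation}
Both are absolutely continuous. Write $m_A(y)=m_A(r_i>y_i,\ i\in A)$. By induction, $m_A(y)$ is homogeneous of degree $-\kappa_A$, it is at most $C\prod_iy_i^{1-\nu_i}$, and
\begin{equation}\label{m1}
\kappa_Am_A(\one)=\sum_{j\in A}\lambda_j^{A\setminus j}m_{A\setminus j}(\one).
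\end{equation}

Consider the instants at which server $j$ begins a service of length in $dr$, $r>0$, and the other coordinates of the state are in $dz$. Their mean number per unit time has the form $\Xi_j(dz)F_j(dr)$, and the total mass of $\Xi_j$ is $\lambda_j^\emptyset$. Let $\Pi^A$ and $\Xi_j^A$ be the versions of $\Pi$ and $\Xi_j$ for a stationary $A$-blocked queue. Put $U_A=\min_{i\in A}U_i(0)$.

\begin{lemma}\label{l:joint}
Assume (iv). Let $A\subset K_0$ be stable or critical, $y\in(0,\infty)^A$ and $j\in K\setminus A$. As $x\to\infty$, the following hold.

(a) $\Xi_j(R_i>xy_i,\ i\in A)\sim\lambda_j^Am_A(y)\psi_A(x)$.

(b) If $A$ is stable and $\Lambda$ is one of $\pi,\Pi,\Xi_j$, then, in total variation,
\[
\Lambda(R_i>xy_i,\ i\in A;\ X^A\in\cdot)/\psi_A(x)\to m_A(y)\Lambda^A .
\]
For $\Xi_j$, the coordinates of server $j$ are omitted from $X^A$.

(c) If $A\ne\emptyset$, there is a measure $\Lambda_A$ of mass $\kappa_Am_A(\one)$ such that
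\[
\PP(U_A\in dt,\ X^A(-t)\in\cdot)=t^{-1}\psi_A(t)(\Lambda_A+o(1))\,dt,\qquad t\to\infty,
\]
with $o(1)$ in total variation. Given $U_A=t$ and $X^A(-t)$, the process $X^A$ evolves on $[-t,0]$ as the $A$-blocked queue.
\end{lemma}

\section{Large queue asymptotics}\label{s:results}

Assumptions (i)--(iii) are in force, and $\ell$ runs through the integers.

\subsection{Positive decay rate}

\begin{theorem}\label{t:geo}
If $\alpha>0$, then $e^{\alpha\ell}\PP(L>\ell)$ has a finite limit as $\ell\to\infty$. The limit is positive if and only if all servers are regular.
\end{theorem}

The sufficient condition in \cite[Theorem 3.1(a)]{Miya} is that $e^\alpha<\widehat F_i(\beta_i)$ for all $i\in K$. It implies that all servers are regular. The next theorem gives the correction caused by slow servers.

\begin{theorem}\label{t:mixed}
Let $\alpha>0$, and suppose that no server is borderline. Assume (iv), and that $g_i(t)=e^{\beta_it}\ol F_i(t)$ is regularly varying for $i\in K_1$. Then, for some $c\in(0,\infty)$,
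\[
\PP(L>\ell)\sim c\,e^{-\alpha\ell}\prod_{i\in K_0}\ell\,\ol F_i(\ell)\prod_{i\in K_1}g_i(\ell).
\]
\end{theorem}

\begin{remark}
A server in $K_0$ contributes one more power of $\ell$ than a server in $K_1$. Its long service may begin of order $\ell$ time units before the queue starts to grow, whereas that of a server in $K_1$ cannot.
\end{remark}

\subsection{Zero decay rate}

Let $\alpha=0$ and assume (iv). Let $\mathcal C$ be the family of critical subsets of $K_0$. Let $\mathcal U$ be the family of minimal unstable subsets of $K_0$ which contain no $A\in\mathcal C$ with $\kappa_A\le1$. For a minimal unstable set $S$, put
\[
\varphi_S(s,r)=d(S)s-\sum_{i\in S}\lambda_i(s-r_i)^+,\qquad
C_S=\int|\{s>0:\varphi_S(s,r)>1\}|\,n_S(dr),
\]
where $|\cdot|$ is Lebesgue measure. When positive, $\varphi_S(s,r)$ is the fluid level $s$ time units after the servers of $S$ become blocked with residual times $r$.

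For $A\in\mathcal C$, put
\[
\nu_A=\min(\{2\}\cup\{\nu_j:j\in K_0\setminus A\}),\qquad h_A(x)=\sum_{j\in K_0\setminus A}\lambda_j\ol F_j(x/\lambda_j).
\]
The $A$-blocked queue needs time of order $b_A(x)$ to reach level $x$, and fluctuates like a process $Z_A$. These are defined as follows.
\begin{itemize}
\item If $\nu_A=2$, then $b_A(x)=x^2/\sum_{i\in\ol K\setminus A}\lambda_i^3\operatorname{Var}(T_i\wedge x)$, and $Z_A$ is standard Brownian motion.
\item If $\nu_A<2$, then $b_A(x)=1/h_A(x)$, and $Z_A$ is the zero-mean stable process whose L\'evy measure is $\nu_Ay^{-\nu_A-1}dy$ on $(0,\infty)$.
\end{itemize}
Let $\chi_A=\EE[(\sup_{s\le1}Z_A(s))^{\nu_A\kappa_A}]$ if $\nu_A=2$ or $\kappa_A<1$. These are the cases in which this moment is finite. Otherwise let $\chi_A=0$. Finally, let $W$ be the stationary waiting time.

\begin{theorem}\label{t:heavy}
Let $\alpha=0$ and assume (iv). If $\mathcal C\ne\emptyset$, assume also $\EE T_0^2<\infty$. Then $0<C_S<\infty$ for $S\in\mathcal U$, and, as $x\to\infty$,
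\[
\PP(L>x)\sim\Psi(x),\qquad \PP(W>x)\sim\Psi(\lambda_0x),
\]
where
\begin{align*}
\Psi(x)={}&\sum_{S\in\mathcal U}C_S\psi_S(x)+\sum_{A\in\mathcal C}m_A(\one)\chi_A\psi_A(b_A(x))\\
&+\sum_{A\in\mathcal C:\ \kappa_A=1}m_A(\one)h_A(x)\int_x^{b_A(x)}\psi_A(t)\,dt .
\end{align*}
\end{theorem}

The three sums correspond to full periods whose length is of order $x$, of order $b_A(x)$, and in between. For identical servers, the throughputs $\lambda_j^A$ are known, so all constants can be written in terms of the primitives.

\begin{corollary}\label{c:hom}
Let $F_i=F$ and $\lambda_i=\mu$ for all $i\in K$, where $F$ is spread-out and $\ol F$ is regularly varying with index $-\nu<-1$. Put $a=\lambda_0/\mu<k$, $m=k-\lceil a\rceil+1$, $d=\lambda_0-(k-m)\mu$ and
\[
C_m=\frac{\nu\lambda_0^m}{(m-1)!}\int_{(0,\infty)^m}\Big|\Big\{s>0:s\,d-\mu\sum_{i=1}^m(s-r_i)^+>1\Big\}\Big|\frac{dr}{r_m\prod_{i=1}^mr_i^{\nu}} .
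\]
Then $\PP(W>x)\sim\PP(L>\lambda_0x)$ in both of the following cases.

(a) If $a$ is not an integer, then $\PP(L>x)\sim C_m(x\ol F(x))^m$.

(b) Let $a$ be an integer and $\EE T_0^2<\infty$. Put $n=k-a$, $\kappa=n(\nu-1)$, $\psi(t)=(t\ol F(t))^n$ and $M=\lambda_0^n/(n!(\nu-1)^n)$. Let $b$ and $\chi$ be the common values of $b_A$ and $\chi_A$ for $|A|=n$. Then
\[
\PP(L>x)\sim M\chi\,\psi(b(x))+
\begin{cases}
C_m(x\ol F(x))^m,&\kappa>1,\\
M\lambda_0\ol F(x/\mu)\int_x^{b(x)}\psi(t)\,dt,&\kappa=1,\\
0,&\kappa<1.
\end{cases}
\]
\end{corollary}

\begin{remark}
Part (a) establishes the asymptotic form conjectured in \cite{Whitt00} for these distributions, with a constant in place of the two-sided bounds of \cite{FK12}. Part (b) answers the integer-load question of \cite[Section 1.3]{Foss} for these distributions and every $k$. For example, let $k=2$, $\lambda_0=\mu=1$ and $\nu>2$. Let $G$ be a centered normal variable with variance $\operatorname{Var}T_0+\operatorname{Var}T_1$. Then
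\[
\PP(W>x)\sim\frac{2\nu-3}{(\nu-1)^2(\nu-2)}\,x^2\ol F(x)^2+\frac{\EE|G|^{2\nu-2}}{\nu-1}\,x^2\ol F(x^2).
\]
The two orders of magnitude are those found in \cite{BM}.
\end{remark}

\section{Proofs of theorems}\label{s:proofs}

\subsection{Change of measure and proof of Theorem \ref{t:geo}}

Let $\alpha>0$. Define the probability distributions
\[
\widetilde F_0(dt)=e^{\alpha+\eta t}F_0(dt),\qquad \widetilde F_i(dt)=e^{-\alpha+\zeta_it}F_i(dt),\quad i\in K_*,
\]
and let $\widetilde\lambda_i$ be their reciprocal means. By convexity of $\gamma$,
\[
v:=\widetilde\lambda_0-\sum_{i\in K_*}\widetilde\lambda_i=\gamma'(\alpha-)>0 .
\]
Put $H_*=N_0-\sum_{i\in K_*}N_i$, $\beta=\sum_{i\in K_0\cup K_1}\beta_i$, and
\[
f(r)=\exp\Big(\eta r_0+\sum_{i\in K_*}\zeta_ir_i\Big),\qquad
\mu_\ell^r(dt)=e^{\alpha\ell-\beta t}\PP_r(H_*(t)=\ell)\,dt,\quad \ell\ge1.
\]
We say that a sequence of measures $\mu_\ell$ on $\RR_+$ \emph{settles with mass $c$} if its images under $t\mapsto t/\ell$ converge weakly to the mass $c$ placed at $1/v$.

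\begin{lemma}\label{l:tilt}
There are $\delta_0\in(0,1/v)$ and $c_*\ge0$, not depending on $r$, such that:

(a) $\mu^r_\ell(\RR_+)\le Cf(r)$ and $\mu^r_\ell([0,\delta_0\ell])\le Cf(r)e^{-c\ell}$.

(b) $\mu_\ell^r$ settles with mass $c_*f(r)$, and $c_*>0$ if and only if no server is borderline.

(c) If $c_*>0$, then for each $M$ there is $n_0$ with the following property. For $r_0\le M$, the paths with $H_*>-n_0$ on $[0,t]$ contribute at least $c_*f(r)/2$ to $\mu^r_\ell(\RR_+)$ for all large $\ell$.
\end{lemma}

Let $j$ be the vector of the counts of the slow servers, and $|j|$ their sum. By independence,
\begin{equation}\label{split}
e^{\alpha\ell}\PP_r(H(t)=\ell)\,dt=\sum_j\mu^r_{\ell+|j|}(dt)\prod_{i\in K_0\cup K_1}e^{\beta_it-\alpha j_i}\PP_r(N_i(t)=j_i).
\end{equation}
Let $t_{i,n}$ be a sum of $n$ independent copies of $T_i$. We have $\PP_r(N_i(t)=n)\le\PP(r_i+t_{i,n}>t)$. By Markov's inequality, the $i$th factor in \eqref{split} is at most $e^{\beta_ir_i}p_i^{j_i}$. It tends to $0$ as $t\to\infty$, because $\widehat F_i(\beta_i)<\infty$. Moreover, $\int\exp(\sum_{i\in K}\zeta_iR_i)\,d\Pi<\infty$ by \eqref{prod}. Hence \eqref{cycle}, Lemma~\ref{l:tilt} and dominated convergence show that $e^{\alpha\ell}\PP(L=k+\ell)\to0$ if some server is slow or borderline. Summing over the levels, we get $e^{\alpha\ell}\PP(L>\ell)\to0$.

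If all servers are regular, the assertion is the case $K_0=K_1=\emptyset$ of Theorem~\ref{t:mixed}, which we prove next.

\subsection{Proof of Theorem \ref{t:mixed}}

For a slow server $i$, the function $g_i(t)=e^{\beta_it}\ol F_i(t)$ is regularly varying and integrable. In particular, it is bounded, and $g_i(t')\le Cg_i(t)$ for $t'\ge t\geq 0$. Splitting a convolution at $t/2$ shows that $F_i$ is convolution equivalent. We use two standard properties of such distributions (see \cite[Section 5]{Pakes}). First, if $R\geq0$ is independent of $t_{i,n}$ and $\PP(R>t)/\ol F_i(t)$ has a finite limit, then so does $\PP(R+t_{i,n}>t)/\ol F_i(t)$. Second, for each $\eps>0$, Kesten's bound holds:
\begin{equation}\label{kesten}
\PP(t_{i,n}>t)\le C(\widehat F_i(\beta_i)+\eps)^n\ol F_i(t),\qquad n,t\ge0 .
\end{equation}

\medskip\noindent\emph{Step 1: the servers of $K_1$.}
Put $H_1=H_*-\sum_{i\in K_1}N_i$ and $g=\prod_{i\in K_1}g_i$. We describe an initial state $z$ by the residual times $r_i$ for $i\in\{0\}\cup K_*$, and by the ages $u_i$ for $i\in K_1$. At the beginning of a full period, given $z$ and the residual times of $K_0$, the residual times of $K_1$ are independent, with
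\[
\PP_z(R_i>t)=\frac{\ol F_i(u_i+t)}{\ol F_i(u_i)}=e^{-\beta_it}\frac{g_i(u_i+t)}{g_i(u_i)} .
\]
This tail is at most $C\ol F_i(t)/g_i(u_i)$, and it is asymptotic to $\ol F_i(t)/g_i(u_i)$. So the two properties above give, for some $p<1$,
\[
e^{\beta_it-\alpha n}\PP_z(N_i(t)=n)\le Cp^ng_i(t)/g_i(u_i).
\]
They also show that the left side divided by $g_i(t)$ has a limit as $t\to\infty$, which is positive for $n=0$. Define
\[
G^z_\ell(dt)=\frac{e^{\alpha\ell}}{g(\ell)}\PP_z(H_1(t)=\ell)\,dt,\qquad
\bar f(z)=\frac{\exp(\sum_{i\in K_*}\zeta_ir_i)}{\prod_{i\in K_1}g_i(u_i)} .
\]
Expand $G^z_\ell$ as in \eqref{split}, and note that $g(t)\le Cg(\ell)$ for $t\ge\delta_0\ell$. Lemma~\ref{l:tilt} and dominated convergence over $j$ show that $G^z_\ell$ settles, and that
\begin{equation}\label{Gb}
G^z_\ell(\RR_+)\le C\bar f(z),\qquad G^z_\ell([0,\delta_0\ell])\le C\bar f(z)e^{-c\ell}.
\end{equation}
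The series in \eqref{prod} converge for the factors of $\bar f$. For $i\in K_*$ this is because $\zeta_i>0$ and $\widehat F_i(\zeta_i)<\infty$. For $i\in K_1$ it is because $\ol F_i(n-1)/g_i(n)\le Ce^{-\beta_in}$.

\medskip\noindent\emph{Step 2: the end of the full period.}
Let $\sigma_1$ be the first time at which $H_1<0$. It is finite because $K_0$ is stable. Let $\widetilde G^z_\ell$ be the part of $G^z_\ell$ coming from $\{t<\sigma_1\}$. With $n=-H_1(\sigma_1)$ and $z'$ the state at $\sigma_1$, the strong Markov property gives
\[
\widetilde G^z_\ell(\RR_+)=G^z_\ell(\RR_+)-\EE_z\Big[e^{-\alpha n}\frac{g(\ell+n)}{g(\ell)}G^{z'}_{\ell+n}(\RR_+)\Big].
\]
Apply \eqref{prod} at the ends of the full periods of the $K_0$-blocked queue. A renewal process which begins a new interval at $\sigma_1$ only contributes a constant factor to the mean of $\bar f(z')$. Hence $\int\EE_z\bar f(z')\,\Pi^{K_0}(dz)<\infty$. By \eqref{Gb} and dominated convergence, $\widetilde G^z_\ell(\RR_+)$ has a limit $c(z)$ for $\Pi^{K_0}$-almost every $z$. Since $\widetilde G^z_\ell\le G^z_\ell$, the sequence $\widetilde G^z_\ell$ settles with mass $c(z)$.

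We claim that $\int c(z)\,\Pi^{K_0}(dz)>0$. Choose $M$ with $F_0(M)>0$, and $n_0$ as in Lemma~\ref{l:tilt}(c). By Lemma~\ref{l:erg}(a), a positive fraction of the full periods reaches level $n_0$ at an arrival which is followed by an inter-arrival time at most $M$. From that instant on, keep only the paths on which the servers of $K_1$ complete no service and $H_*$ never falls by $n_0$. Such paths do not end the full period. By Lemma~\ref{l:tilt}(c) and the positive limit for $n=0$ in Step 1, their contribution has a positive lower limit. Fatou's lemma proves the claim.

\medskip\noindent\emph{Step 3: the servers of $K_0$.}
Now let $r$ denote the residual times of $K_0$. By \eqref{cycle},
\[
\frac{e^{\alpha\ell}}{g(\ell)}\PP(L=k+\ell)=\int J_\ell(z,r)\,\Pi(dz,dr),
\]
where $J_\ell(z,r)=e^{\alpha\ell}g(\ell)^{-1}\int_0^\infty\PP_{z,r}(H(t)=\ell,t<\sigma)dt$. Dropping the condition $t<\sigma$, we get
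\begin{equation}\label{Jb}
J_\ell(z,r)\le C\sum_je^{-\alpha|j|}\int G^z_{\ell+|j|}(dt)\prod_{i\in K_0}\PP_{r_i}(N_i(t)=j_i)\le C\bar f(z).
\end{equation}
By \eqref{Gb}, the range $t\le\delta_0\ell$ contributes an exponentially small amount. For $t>\delta_0\ell$, \eqref{kesten} yields
\[
\PP_{r_i}(N_i(t)=n)\le1(r_i>\delta_0\ell/2)+Ce^{\alpha n/2}\ol F_i(\ell).
\]
So, by \eqref{prod}, the states with $r_i\le\delta_0\ell/2$ for some $i\in K_0$ contribute $O(\psi_{K_0}(\ell)/\ell)$.

Restrict $\Pi/\psi_{K_0}(\ell)$ to the remaining states. By \eqref{prod}, these measures have bounded mass, and $\bar f$ is uniformly integrable with respect to them. Fix $z$ and a small $\eps>0$. Since $G^z_\ell$ and $\widetilde G^z_\ell$ settle, we have the following two limits, uniformly in $r$.
\begin{itemize}
\item If $r_i>(1/v+\eps)\ell$ for all $i\in K_0$, then $J_\ell(z,r)\to c(z)$, because $H=H_1$ up to time $(1/v+\eps)\ell$.
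\item If $r_i\le(1/v-\eps)\ell$ for some $i\in K_0$, then $J_\ell(z,r)\to0$. This follows from \eqref{Jb}, because $\PP(t_{i,n}>\eps\ell/2)\to0$ for each $n$.
\end{itemize}
By Lemma~\ref{l:joint}(b), the mass of the states in neither case tends to $0$ as $\ell\to\infty$ and then $\eps\to0$. The convergence in total variation in that lemma and the uniform integrability now give
\[
\frac{e^{\alpha\ell}\PP(L=k+\ell)}{g(\ell)\psi_{K_0}(\ell)}\to m_{K_0}(\one/v)\int c(z)\,\Pi^{K_0}(dz)\in(0,\infty).
\]
Summation over the levels completes the proof. \qed

\subsection{Proof of Theorem \ref{t:heavy}}

We write $b$ and $h$ for $b_A(x)$ and $h_A(x)$. The function $b_A$ is regularly varying with index $\nu_A>1$, and $bh=O(1)$.

We first check that $C_S$ is finite; it is clearly positive. If $\varphi_S(s,r)>1$, then $\min_Sr_i>1/d(S)$. For $s>\min_Sr_i$, the slope of $\varphi_S$ is $d(B)$ for a proper subset $B$ of $S$, and it is negative unless $B$ is critical. So $|\{s:\varphi_S>1\}|$ is at most a constant times the largest of $\min_Sr_i$ and the numbers $\min_Ar_i$ for critical $A\subset S$. By \eqref{rec},
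\[
n_S(\min_Sr_i>y)=O(y^{-1-\kappa_S}),\qquad n_S(\min_Sr_i>c,\ \min_Ar_i>y)=O(y^{-\kappa_A}).
\]
Both are integrable at infinity if $S\in\mathcal U$.

Next, let $A\in\mathcal C$ and $j\in K_0\setminus A$. The functions $\psi_A(b)$ and $\psi_{A\cup j}(x)$ have indices $-\nu_A\kappa_A$ and $-(\kappa_A+\nu_j-1)$. The first index is the larger one if $\kappa_A<1$. The second is the larger one if $\kappa_A>1$ and $\nu_j=\nu_A$. If $\kappa_A=1$, then $t\psi_A(t)$ is slowly varying, so
\begin{equation}\label{kar}
x\psi_A(x)+b\psi_A(b)=o\Big(\int_x^b\psi_A(t)\,dt\Big).
\end{equation}
A minimal unstable set which contains $A$ is of the form $A\cup j$. These facts show that $\Psi$ is regularly varying, and that, for unstable $S\subset K_0$ and $A\in\mathcal C$,
\begin{equation}\label{ord}
\begin{aligned}
\psi_S(x)&=O(\Psi(x)),&&\text{with $o$ in place of $O$ if }S\notin\mathcal U,\\
\psi_A(b)&=O(\Psi(x)),&&\text{with $o$ in place of $O$ if }\chi_A=0 .
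\end{aligned}
\end{equation}
It suffices to prove $\PP(Q(0)>x)\sim\Psi(x)$. Let $\tau$ be the age of the full period which contains time $0$. Given $\eps>0$, call a service \emph{$w$-long} if it is longer than $\eps w$. Let $B_w(t)$ be the set of servers engaged in a $w$-long service at time $t$.

\begin{lemma}\label{l:path}
Given $\delta>0$ and $N$, the following hold for every sufficiently small $\eps>0$.

(a) Outside an event of probability $O(y^{-N})$, if $L(0)\ge k$ and $\tau\le y$, then
\[
Q(0)\le\int_{-\tau}^0d(B_y(t))\,dt+\delta y .
\]

(b) Let $A\in\mathcal C$ and $x\le y\le b$. There is an event of probability $O((y/b)^N)$, independent of the piles of $A$, outside which $L(0)\ge k$ and $\tau\le y$ imply
\[
Q(0)\le\sum_{j\in K\setminus A}\lambda_j\int_{-\tau}^01(j\in B_x(t))\,dt+\delta x .
\]
\end{lemma}

\begin{lemma}\label{l:clt}
Let $A\in\mathcal C$ and $s>0$. From every initial state, the $A$-blocked queue satisfies $Q(sb)/x\Rightarrow\sup_{u\le s}Z_A(u)$. If $t=o(b)$, then $\sup_{u\le t}|N_i(u)-\lambda_iu|/x\to0$ in probability for $i\in\ol K\setminus A$.
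\end{lemma}

We take $N$ larger than every $\kappa_A$ and than the absolute value of the index of $\Psi$. Let $T$ be a large parameter. An error is called \emph{negligible} if its ratio to $\Psi(x)$ tends to $0$ as $x\to\infty$ and then $T\to\infty$. Long services at servers outside $K_0$ have exponentially small probabilities in all estimates below, and we do not mention them again.

\medskip\noindent\emph{Step 1: the possible values of $\tau$.}
For $y>Tx$ a power of $2$, let $\mathcal E_y=\{Q(0)>x,\ y/2<\tau\le y\}$. Apply Lemma~\ref{l:path}(a) with a fixed $\delta$ which is less than $|d(B)|/2$ for all stable $B$. Let $B^y$ be the set of servers having a $y$-long service that meets $[-y,0]$. On $\mathcal E_y$ we get $0\le d(B^y)\tau+\delta y$, so $B^y$ is not stable. The exceptional events are negligible in total.

The product bound gives $\PP(B^y\supset B)\le C\psi_B(y)$. By \eqref{ord}, the sum of this over $y>Tx$ is negligible for unstable $B$. The sum over $y>Tb$ is negligible for $B=A\in\mathcal C$. For $B^y=A\in\mathcal C$ and $Tx<y\le b/T$, we use Lemma~\ref{l:path}(b) with $\delta<1$. Either its exceptional event occurs, or a server outside $A$ has an $x$-long service meeting $[-y,0]$. Thus
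\[
\PP(\mathcal E_y,\ B^y=A)\le C\psi_A(y)\big((y/b)^N+yh\big).
\]
The sum of the first term is negligible. The sum of the second is at most $CT^{-c}x\psi_A(x)h$ if $\kappa_A>1$, and at most $CT^{-c}\psi_A(b)$ if $\kappa_A<1$. So it is negligible unless $\kappa_A=1$. Three cases remain:
\begin{itemize}
\item[(I)] $Q(0)>x$ and $\tau\le Tx$;
\item[(II)] $\mathcal E_y$ with $B^y=A\in\mathcal C$ and $b/T<y\le Tb$;
\item[(III)] $\mathcal E_y$ with $B^y=A\in\mathcal C$, $\kappa_A=1$, $h>0$ and $Tx<y\le b/T$.
\end{itemize}

In each case we apply Lemma~\ref{l:path} again, with a new small $\delta$ and a smaller $\eps$. The sets $B^y$ are not redefined. In (II) and (III) we need the following observation. Suppose that the $y$-long services meeting $[-y,0]$ are exactly one at each server of $A$. Whenever $B_y(t)\ne A$, we have $d(B_y(t))\le-\min_i\lambda_i$. So Lemma~\ref{l:path}(a) and $Q(0)\ge0$ imply that
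\begin{equation}\label{cover}
\text{each of these services covers }[-\tau+C\delta y,\,-C\delta y].
\end{equation}
In particular, each of them is longer than $y/4$. Here, and wherever a term $C\delta$ appears below, $C$ does not depend on $\delta$.

\medskip\noindent\emph{Step 2: case (I).}
Let $S\subset K_0$ be a minimal unstable set. An \emph{$S$-configuration} is a collection of services, one at each server of $S$, which are all in progress when the last of them begins. Denote that time by $-sx$, $s>0$, and their residual times at that time by $xr_i$. Fix bounds $s\le s_0$ and $\min_ir_i\ge c$. Configurations whose last two services begin together have mean number $O(\psi_S(x)/x)$. Hence Lemma~\ref{l:joint}(a) and \eqref{rec} show that the mean measure of the points $(s,r)$, divided by $\psi_S(x)$, converges weakly to $ds\,n_S(dr)$ on this region. The limit gives mass $q^{-\kappa_S}C_S$ to $\{\varphi_S>q\}$ by homogeneity, and mass $0$ to $\{\varphi_S=q\}$.

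For the upper bound, use Lemma~\ref{l:path}(a) with $y=Tx$ and with $\delta/T$ for $\delta$. It gives $\int_{-\tau}^0d(B_y(t))dt>(1-\delta)x$. So some $B_y(t)$ contains a minimal unstable set $S$, and the corresponding services form an $S$-configuration. We may assume $S\in\mathcal U$ by \eqref{ord}. We may also assume that no other $y$-long service meets $[-y,0]$, since this has probability $o(\psi_S(x))$. Finally, we may assume $s\le2T$, at the negligible cost $C\psi_S(Tx)$.

The integrand $d(B_y(t))$ is then nonpositive before $-sx$ and nonincreasing afterwards. Therefore its integral over $[-\tau,0]$ is at most $x\max(0,\varphi_S(s,r))$, and so $\varphi_S(s,r)>1-\delta$. Letting $\delta\to0$, we find that case (I) has probability at most $\sum_{S\in\mathcal U}C_S\psi_S(x)$ plus a negligible error.

For the lower bound, let $S\in\mathcal U$, and take the configurations with $s\le T$ and $\varphi_S(s,r)>1+\delta$. The services begun after $-sx$ are independent of the past. By the law of large numbers, with conditional probability tending to $1$, the number of departures in $(-sx,0]$ is at most
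\[
x\Big(\sum_{i\in K\setminus S}\lambda_is+\sum_{i\in S}\lambda_i(s-r_i)^+\Big)+o(x).
\]
The number of arrivals is $\lambda_0sx+o(x)$, outside an event of the arrival process whose probability is $o(1)$. By the product bound, $Q(0)>x$ for all but a fraction $o(1)$ of the configurations. The mean number of pairs of distinct configurations is $o(\psi_S(x))$, because a pair requires one more long service. Let $\mathcal F_S$ be the event that such a configuration exists and $Q(0)>x$. By Bonferroni's inequality, $\PP(\mathcal F_S)/\psi_S(x)\to C_S$ as $x\to\infty$, and then $T\to\infty$ and $\delta\to0$.

\medskip\noindent\emph{Step 3: case (II).}
If $\chi_A=0$, this case is negligible by \eqref{ord}. So let $\chi_A>0$, and put $\mathcal F_A(T)=\{Q(0)>x,\ U_A>b/T\}$. By Lemmas~\ref{l:joint}(c) and~\ref{l:clt} and dominated convergence,
\[
\frac{\PP(\mathcal F_A(T))}{\psi_A(b)}\to m_A(\one)\int_{1/T}^\infty\kappa_As^{-\kappa_A-1}\PP\Big(\sup_{u\le s}Z_A(u)>1\Big)ds .
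\]
Since $Z_A$ is self-similar with index $1/\nu_A$, the integral increases to $\chi_A$ as $T\to\infty$.

Fix $T$ and consider case (II). An additional $y$-long service has probability $o(\psi_A(b))$, so we may use \eqref{cover}. The probability that one of the services in \eqref{cover} ends in $[-C\delta y,0]$ is at most $C\delta\psi_A(y)$. Otherwise $U_A>y/4$, and $\mathcal F_A(4T)$ occurs. Letting $\delta\to0$, we see that case (II) for $A$ has probability at most $(m_A(\one)\chi_A+o(1))\psi_A(b)$.

\medskip\noindent\emph{Step 4: case (III).}
Put $I=h\int_x^b\psi_A(t)dt$. Sums over $y$ now run over the powers of $2$ in $(Tx,b/T]$, so that $\sum_yy\psi_A(y)h\le CI$. Fix $\delta$. As in Step 1, the exceptional events of Lemma~\ref{l:path} are negligible, and there must be an $x$-long service outside $A$ which meets $[-y,0]$. By the product bound and \eqref{kar}, each of the following has total probability $o(I)$:
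\begin{itemize}
\item a $y$-long service outside $A$, with bound $C\sum_y\sum_j\psi_{A\cup j}(y)$;
\item a second $y$-long service at some $i\in A$, with bound $C\sum_y\psi_A(y)\,y\ol F_i(y)\,yh$;
\item two $x$-long services outside $A$, with bound $C\sum_y\psi_A(y)(yh)^2$.
\end{itemize}
So we may assume that \eqref{cover} holds and that there is exactly one $x$-long service outside $A$. Let it be at server $j$, and let it begin at time $-s$. By Lemma~\ref{l:path}(b), both its length and $s$ exceed $(1-\delta)x/\lambda_j$. Also $s\le\tau+\eps y$, since it is not $y$-long.

Suppose that the services in \eqref{cover} do not all cover $[-s,0]$. Then one of them begins in $[-s,-s+C\delta y]$ or ends in $[-C\delta y,0]$. This has total probability at most $C\delta\sum_y\psi_A(y)yh\le C\delta I$. By Lemma~\ref{l:joint}(a) and \eqref{kar}, the remaining probability is at most
\[
\sum_{j\in K_0\setminus A}\ol F_j\Big(\frac{(1-\delta)x}{\lambda_j}\Big)\int_{cx}^{b}\Xi_j(R_i>s,\ i\in A)\,ds\le(1+C\delta+o(1))\,m_A(\one)I .
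\]
Let $x\to\infty$, $T\to\infty$ and $\delta\to0$, in this order. Case (III) for $A$ then has probability at most $m_A(\one)I$ plus a negligible error.

For the lower bound, use \eqref{kar} to choose $\omega=\omega(x)\to\infty$ so slowly that $\int_{\omega x}^{b/\omega}\psi_A\sim\int_x^b\psi_A$. Count the services at servers $j\in K_0\setminus A$ which are longer than $(1+\delta)x/\lambda_j$ and begin at a time $-s$ with $\omega x\le s\le b/\omega$ and $U_A>s$. By Lemma~\ref{l:joint}(a), their mean number is at least $(1-C\delta-o(1))m_A(\one)I$. The mean number of pairs is $O(Ibh/\omega)=o(I)$.

As in Step 2, Lemma~\ref{l:clt} shows that, for all but a fraction $o(1)$ of these services, there are $\lambda_0s+o(x)$ arrivals in $(-s,0]$ and at most $\lambda_0s-(1+\delta)x+o(x)$ departures. Let $\mathcal F_A'$ be the event that such a service exists and $Q(0)>x$. Then $\PP(\mathcal F'_A)\ge(1-C\delta-o(1))m_A(\one)I$.

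\medskip\noindent\emph{Step 5: conclusion.}
The upper bounds add up to $\Psi(x)$. For the lower bound, it remains to show that the events $\mathcal F_S$, $\mathcal F_A(T)$ and $\mathcal F_A'$ have pairwise intersections of probability $o(\Psi(x))$. We use the product bound and \eqref{ord}.
\begin{itemize}
\item $\mathcal F_S$ and any other of the events require an $S$-configuration together with an additional long service, or with one of its services much longer than $x$. This has probability $o(\psi_S(x))$.
\item Events for distinct critical sets $A$ and $A'$ require services much longer than $x$ at all servers of the unstable set $A\cup A'$. This has probability $o(\psi_{A\cup A'}(x))$.
\item $\PP(\mathcal F_A(T)\cap\mathcal F_A')=O(\psi_A(b)bh)=o(I)$ by \eqref{kar}.
\end{itemize}
Hence $\PP(Q>x)\sim\Psi(x)$.

Customers leave the waiting line in order of arrival, and a waiting time does not depend on later arrivals. By the distributional form of Little's law \cite{HN}, $Q$ is therefore distributed as $N_0(W)$, where $N_0$ is a stationary arrival process independent of $W$. For each $\delta>0$, the law of large numbers and Chernoff's bound give
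\begin{align*}
\PP(Q>(1-\delta)\lambda_0x)&\ge(1-o(1))\PP(W>x),\\
\PP(Q>(1+\delta)\lambda_0x)&\le\PP(W>x)+Ce^{-cx}.
\end{align*}
Since $\Psi$ is regularly varying, $\PP(W>x)\sim\Psi(\lambda_0x)$. \qed

\subsection{Proof of Corollary \ref{c:hom}}

For identical servers, the laws of $L$ and $W$ do not depend on the selection rule, so we take the uniform rule. By symmetry, $\lambda_j^A=\lambda_0/(k-|A|)$ for stable or critical $A$. Then \eqref{rec} gives, by induction,
\[
m_A(dr)=\lambda_0^{|A|}\frac{(k-|A|)!}{k!}\prod_{i\in A}r_i^{-\nu}dr_i .
\]
The minimal unstable sets are those of size $m$. Critical sets exist only for integer $a$, and are those of size $n$. Summing over these sets gives $\sum_SC_S=C_m$ and $\sum_Am_A(\one)=M$. Also $h_A(x)=\lambda_0\ol F(x/\mu)$. Theorem~\ref{t:heavy} now gives the result. \qed

\section{Concluding remarks}\label{s:concl}

Under the regular variation assumptions, two boundary cases are not settled. The first is that of a borderline server when $\alpha>0$. There we only prove $\PP(L>\ell)=o(e^{-\alpha\ell})$. The second is that of a critical set when the inter-arrival time has infinite variance, where long gaps between arrivals may change the time scale $b_A$.

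We have not treated heavy tails which are not regularly varying, such as Weibull tails, nor the index $\nu_i=1$. We have also kept the spread-out assumption of \cite{Miya}, which is not made in the bounds of \cite{FK12,BM}. Finally, the constant in Theorem~\ref{t:mixed} is not explicit, and for heterogeneous servers the constants in Theorem~\ref{t:heavy} involve the throughputs $\lambda_j^A$, which depend on the selection rule.

\appendix
\section{Lemmas in Section \ref{s:model}}

\subsection{Proof of Lemma \ref{l:erg}}

(a) We start with a fluid drift argument of the kind used in \cite{Dai}. Let $V=1+Q+\sum_{i\in\ol K\setminus A}R_i$, and start from a state with $V=w$. All initial residual times expire by time $w$. Fix $c_1>1$, and apply the functional law of large numbers to the subsequent inter-arrival and service times. Uniformly in the initial state, a subinterval of $[w,c_1w]$ of length $s$ contains $\lambda_0s+o(w)$ arrivals. A server $i$ which is busy throughout it completes $\lambda_is+o(w)$ services. Considering the last time before $c_1w$ at which a server is idle, we get, in probability,
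\[
Q(c_1w)\le\big((1+\lambda_0)w+d(A)(c_1-1)w\big)^++o(w).
\]
This is $o(w)$ if $c_1$ is large. It is also $o(w)$ in mean, since $Q(c_1w)\le w+N_0(c_1w)$. By Wald's identity, $\EE R_i(c_1w)\le\delta w+Cw\EE(T_i;T_i>\delta w)$ for each $\delta>0$. Hence $\EE V(X^A(c_1w))\le w/2$ for $w>M$, say. It follows that the mean time to enter $\mathcal K=\{V\le M\}$ is at most $2c_1w$. Since $\EE V(X^A(1))$ is bounded for initial states in $\mathcal K$, so is the mean time of the first return to $\mathcal K$ after time $1$.

Next we show that $\mathcal K$ is petite. There are $a_i>0$ with $\PP(T_0\le a_0)>0$, $\PP(T_i\ge a_i)>0$ and $1/a_0>\sum_{i\in K}1/a_i$. Otherwise the inequalities $-\eta(\theta)\le\theta/\operatorname{ess\,inf}T_0$ and $\zeta_i(\theta)\ge\theta/\operatorname{ess\,sup}T_i$ would give $\gamma\le0$, contrary to (iii). Choose $M'\ge M$ with $\PP(a_i\le T_i\le M')>0$ for all $i\in K$, and let $n>M$. Require sufficiently many inter-arrival times to be at most $a_0$, and sufficiently many service times to lie in $[a_i,M']$. This shows that, with probability bounded below on $\mathcal K$, there is within bounded time an arrival instant at which $Q=n$ and all residual service times are at most $M'$.

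By (ii), some convolution power of $F_i$ dominates a multiple of Lebesgue measure on an interval of length $M'+1$. Count time and renewals from the above instant. A renewal of server $i$ with a suitable fixed index then has a uniform component on a fixed unit interval, whatever its residual time in $[0,M']$ was. So, at a fixed later time $t^*$, the laws of the counts, ages and residual times of the renewal processes have a common component. Choose $n$ so large that this component charges the event that there are fewer than $n$ completions. On that event no server has been idle, so the laws of $X^A$ at time $t^*$ also have a common component. Thus $\mathcal K$ is petite.

A closed petite set which is reached from every state, and whose mean return time after time $1$ is bounded on it, implies positive Harris recurrence \cite{MT}. This in turn implies uniqueness of the stationary law and Ces\`aro convergence in total variation \cite{GS}. The construction above shows that $\pi^A(Q\ge n)>0$ for all $n$. Some server is idle with positive stationary probability, since otherwise the departure rate would exceed $\lambda_0$. This proves (a).

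(b) Let $I_j(t)$ be the idle time of server $j$ in $[0,t]$. By Wald's identity, and since the mean residual service time is $o(t)$, the mean number of services begun is $\lambda_j(t-\EE I_j(t))+o(t)$. For stable $A$, the claim now follows from (a).

For critical $A$, let $D_j(t)$ count the departures from $j$. It equals $N_j(t-I_j(t))$ up to one run of zero service times. Put
\[
Y(t)=N_0(t)-\lambda_0t-\sum_{j\in K\setminus A}\big(D_j(t)-\lambda_j(t-I_j(t))\big).
\]
Then $L(t)=L(0)+Y(t)+\sum_j\lambda_jI_j(t)$, and the $I_j$ increase only when $L<k$. Considering the last time at which $L<k$, we obtain
\begin{equation}\label{refl}
\sum_j\lambda_jI_j(t)\le k+\sup_{s\le t}|Y(s)|,\qquad
\Big|L(t)-Y(t)+\inf_{s\le t}Y(s)\Big|\le k+L(0).
\end{equation}
By the strong law, $Y(t)=o(t)$ almost surely. Hence $I_j(t)=o(t)$, which proves (b). \qed

\subsection{Proof of Lemma \ref{l:pile}}

For each $(i,n)$, take a separate i.i.d.\ sequence $T(1),T(2),\dots$ with distribution $F_i$. Let the services which server $i$ begins in $[n,n+1)$ use its terms in order. This does not change the law of the queue. The term $T(m)$ can be used only if $T(1)+\dots+T(m-1)<1$, and we let $\mathcal T_{i,n}$ consist of these terms. At most one of them exceeds $1$. The mean measure is $F_i$ times $\sum_{m\ge0}\PP(T(1)+\dots+T(m)<1)$, which is finite.

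Start the queue in its stationary law at time $-n'$, independently of the later piles. The joint laws are consistent in $n'$, which gives the construction on $\RR$. It works equally well if some servers use a single sequence after a fixed time. \qed

\subsection{Proof of Lemma \ref{l:joint}}

We use induction on $|A|$; the case $A=\emptyset$ is trivial. All proper subsets of $A$ are stable, so (b) is available for them.

Decompose according to the server $j\in A$ whose current service began last, and the time $-t$ at which it began. Ties are broken by the index. By the product bound, they affect a vanishing fraction of the measures below, and we suppress them. For bounded $\phi$, Campbell's formula and the strong Markov property give
\begin{multline}\label{camp}
\EE\big[\phi(X^A(0));\ R_i(0)>xy_i,\ i\in A\big]=\sum_{j\in A}\int_0^\infty dt\,\ol F_j(xy_j+t)\\
\times\int\Xi_j(R_i>xy_i+t,\ i\in A\setminus j;\ X^A\in dz)\,\EE^A_z\phi(X^A(t)),
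\end{multline}
where $\EE_z^A$ refers to the $A$-blocked queue started at $z$. The same decomposition with $y=0$, before integration over $t$, proves (c) with $\Lambda_A=\sum_jm_{A\setminus j}(\one)\Xi_j^{A\setminus j}$. Its mass is given by \eqref{m1}.

In \eqref{camp}, substitute $t=xs$ and divide by $\psi_A(x)$. By Lemma~\ref{l:pile}, the integrand is at most $C(1+s)^{-1-c}$. By the induction hypothesis and dominated convergence, the result differs by $o(1)\sup|\phi|$ from
\[
\sum_{j\in A}\int_0^\infty ds\,(y_j+s)^{-\nu_j}m_{A\setminus j}(y+s\one)\int\Xi_j^{A\setminus j}(dz)\,\EE^A_z\phi(X^A(xs)).
\]
Suppose that $t^{-1}\int_0^t\EE_z^A\phi(X^A(u))du\to\bar\phi$ for every $z$. Approximate the integrable weight in $s$ by step functions. By \eqref{rec}, the last display then tends to $m_A(y)\bar\phi$. For stable $A$, Lemma~\ref{l:erg}(a) makes this uniform over $|\phi|\le1$. This proves (b) for $\pi$.

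For $\Pi$, or for $\Xi_j$ with $j\notin A$, let $\phi(z)$ be the mean number of the relevant instants in $[0,1)$ at which the state lies in a given set, for the $A$-blocked queue started at $z$. For $\Xi_j$, divide this by $\ol F_j(0)$. These functions are uniformly bounded. We may replace the condition $R_i>xy_i$ at such an instant by the same condition at time $0$. Indeed, the two differ only if a long service begins in $[0,1)$ or ends in a fixed unit interval, and this changes the mean by $O(\psi_A(x)/x)$. Hence (b) follows for $\Pi$ and $\Xi_j$. Taking the given set to be the whole space and using Lemma~\ref{l:erg}(b), we get (a) for both stable and critical $A$. \qed

\section{Lemmas in Section \ref{s:proofs}}

\subsection{Proof of Lemma \ref{l:tilt}}

Let $t_1=r_0<t_2<\cdots$ be the arrival times and $D=\sum_{i\in K_*}N_i$. Under $\widetilde\PP$, let the intervals have the distributions $\widetilde F_i$. Decompose $\{H_*(t)=\ell\}$ according to the last arrival $t_n=t-a$. Change the measure of the $n-1$ complete inter-arrival times and of all service times begun in $(0,t]$. The likelihood ratio is
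\[
e^{-\alpha(n-1)-\eta(t_n-r_0)}\exp\Big(\alpha D(t)-\sum_{i\in K_*}\zeta_i(t+R_i(t)-r_i)\Big).
\]
Since $\gamma(\alpha)=0$, we have $-\eta-\sum_{i\in K_*}\zeta_i=\beta$. Therefore
\begin{equation}\label{mu}
\mu^r_\ell(\Gamma)=e^\alpha f(r)\int_0^\infty\ol F_0(a)e^{\eta a}\,\widetilde\EE\sum_{n\ge1}1(M_n=\ell,\ t_n+a\in\Gamma)\,w_n\,da,
\end{equation}
where $M_n=n-D(t_n+a)$ and $w_n=\exp(-\sum_{i\in K_*}\zeta_iR_i(t_n+a))\le1$. Put $V_\ell=\sum_n1(M_n=\ell)w_n$.

Let $N_i^0$ be renewal processes with a point at $0$, which is counted, and let $t_m^0$ be a sum of $m$ inter-arrival times. After any stopping time, the increments of $M$ stochastically dominate the process $m-\sum_{i\in K_*}N_i^0(t_m^0)$. This process has positive drift $v/\widetilde\lambda_0$. Its lower large deviations have exponentially small probability, because $\widetilde F_0$ has exponential moments and renewal counts always satisfy Chernoff's upper bound. So the number of visits of $M$ to any level is stochastically dominated by one integrable variable. Thus $V_\ell$ is uniformly integrable in $\ell$, $r$ and $a$. This gives the first bound in (a). The second follows from $\sum_{n\ge\ell}\widetilde\PP(t_n\le\delta_0\ell)\le Ce^{-c\ell}$, which holds for small $\delta_0$.

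We use the following coupling theorem \cite[Chapter 3]{Thor}. Two random walks with the same spread-out step distribution and arbitrary initial laws can be coupled so that they eventually coincide. Apply it to the renewal times of each server, with a shift of index for one server, and use common inter-arrival times. If $K_*\neq\emptyset$, it follows that two copies of $(M_n,w_n)$ with arbitrary initial conditions, including $M_1$, can be coupled so that they eventually coincide. If $K_*=\emptyset$, then $V_\ell=1$ and no coupling is needed.

Suppose that no server is borderline. Take a two-sided version in which the servers' renewal processes are stationary, so that $(M_n-M_{n-1},w_n)$ is a stationary sequence. Condition it on time $0$ being a strict upward record of $M$, and set $M_0=0$. This event has positive probability because the drift is positive. Successive records differ by exactly $1$, and the shift to the next record preserves the conditional law. Hence the variables $V^*_\ell$, $\ell\ge0$, of this version are identically distributed, with a positive mean that does not depend on $a$. The conditioning concerns only the past, so the coupling gives $V_\ell=V_\ell^*$ for all large $\ell$. By uniform integrability, $\widetilde\EE V_\ell\to\widetilde\EE V_0^*$. By the strong law, the times $t_n$ with $M_n=\ell$ satisfy $t_n/\ell\to1/v$. Dominated convergence in \eqref{mu} proves (b) with $c_*>0$.

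Suppose that server $i$ is borderline, and put $e_\ell=\widetilde\EE V_\ell$. Coupling $M$ with $M+1$ shows that $e_{\ell+1}-e_\ell\to0$. We claim that $\sum_{j<J}e_{\ell+j}=o(J)$ as $J\to\infty$, uniformly in $\ell$. The two facts together imply $e_\ell\to0$, and so $c_*=0$.

To prove the claim, restart at the first $n$ with $M_n\ge\ell$. For a large constant $C$, the steps after the first $CJ$ contribute $O(1)$, by the large deviation bound above. As $\widetilde F_i$ has infinite mean, its residual time tends to infinity in probability. Hence, if the next renewal of server $i$ is at $r_i$, then $\widetilde\EE e^{-\zeta_iR_i(t)}$ is a function of $t-r_i$ which vanishes at $\pm\infty$. The mean number of arrivals in a unit interval is bounded. So the first $CJ$ steps contribute $o(J)$, uniformly in $r_i$.

For (c), the comparison with $N_i^0$ shows that $\widetilde\PP(\inf_tH_*(t)\le-n_0)\to0$ as $n_0\to\infty$, uniformly over $r$ with $r_0\le M$. On the paths counted in \eqref{mu}, $H_*$ decreases to $\ell\ge1$ on $[t_n,t_n+a]$, so the restriction concerns only $[0,t_n]$. Uniform integrability of $V_\ell$ now gives (c). \qed

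\subsection{Proof of Lemma \ref{l:path}}

Let $w=y$ in (a) and $w=x$ in (b). Take $\delta'$ to be a small multiple of $\delta$, and $\eps<\delta'$. For $i\in\ol K$, let $T_i(1),T_i(2),\dots$ be the intervals begun after time $-\lceil 2y\rceil$. Consider the event
\begin{equation}\label{good}
\max_{n\le4\lambda_iy}\Big|\sum_{m\le n}T_i(m)1(T_i(m)\le\eps w)-n/\lambda_i\Big|\le\delta'w .
\end{equation}
On it, for large $y$, these indices include all intervals begun up to time $0$. A service which began before $-2y$ and meets $[-y,0]$ is $w$-long.

If \eqref{good} holds for $i\in K$, then server $i$ completes in $(-\tau,0]$ at least $\lambda_i$ times the time it spends there on services which are not $w$-long, minus $C\delta'w$. If it holds for $i=0$, there are at most $\lambda_0\tau+C\delta'w$ arrivals in $(-\tau,0]$. Since $Q(0)$ is the number of arrivals minus the number of departures in $(-\tau,0]$, both inequalities follow. In (b) we discard the departures from $A$ and use \eqref{good} only for $i\in\ol K\setminus A$. The required independence then comes from Lemma~\ref{l:pile}(b).

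It remains to bound the probability that \eqref{good} fails. For independent centered variables bounded by $B$ with total variance at most $V$, the partial sums exceed $a$ with probability at most $(eV/(aB))^{a/B}$ \cite{Freed}. Put $q_i=y\EE(T_i\wedge w)^2/w^2$. For the distributions at hand, the truncation shifts the mean of the sums by at most $Cq_iw$. If this is less than $\delta'w/2$, then \eqref{good} fails with probability at most $(Cq_i)^{\delta'/(2\eps)}$. Otherwise the same bound is trivial after enlarging $C$.

In (b), $q_i\le Cy/b$ for $i\in\ol K\setminus A$, by the definition of $b$. In (a), $q_i\le Cy^{-c}$ for $i\in K$, since $T_i$ has a moment of order greater than $1$. Taking $\eps$ small gives the exponent $N$.

For the arrivals in (a), we have only a first moment, and we replace \eqref{good} by a one-sided bound. We only need that no block of $n$ consecutive terms among the first $4\lambda_0y$ has sum less than $n/\lambda_0-\delta'y$. This fails with exponentially small probability, as is seen by truncating $T_0$ at a large constant and using Hoeffding's inequality. \qed

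\subsection{Proof of Lemma \ref{l:clt}}

For $i\in\ol K\setminus A$, consider the weights $b\lambda_i\ol F_i(x/\lambda_i)$ if $\nu_A<2$, and $b\lambda_i^3\operatorname{Var}(T_i\wedge x)/x^2$ if $\nu_A=2$. Their sum tends to $1$. Pass to a subsequence along which they converge, to $c_i$ say. By the functional limit theorem for renewal processes \cite[Chapters 4 and 7]{Whitt02}, the processes $(\lambda_ibt-N_i(bt))/x$ converge jointly in the $M_1$ topology to $Z_i(c_it)$, where the $Z_i$ are independent copies of $Z_A$. This gives the second assertion. Note that $c_0=0$ if $\nu_A<2$, and that $Z_0$ is symmetric if $\nu_A=2$.

By \eqref{refl}, the time changes $t-I_j(bt)/b$ tend to the identity uniformly on compact sets. Runs of zero service times have length $O(\log b)$, and the limit processes have no common jumps. By continuity of composition and addition at such points \cite[Chapters 12 and 13]{Whitt02}, $Y(bt)/x\Rightarrow Z_A(t)$, whichever subsequence was chosen. The second inequality in \eqref{refl} now shows that $Q(sb)/x\Rightarrow Z_A(s)-\inf_{u\le s}Z_A(u)$. By time reversal, this limit is distributed as $\sup_{u\le s}Z_A(u)$. \qed

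\end{document}
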